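\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Norm}{\mathrm{Norm}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[A modular approach to $x^2+y^{2n}=z^m$]{A modular approach to the Diophantine equation $x^2+y^{2n}=z^m$ for almost all $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $x^2+y^{2n}=z^m$ in nonzero coprime integers, for fixed $m$ and large $n$. We prove that it has no solutions for all sufficiently large $n$ if $m=5$, if $m=7$, and if $m$ belongs to a set of primes of density at least $1/8$. The same then holds for a set of integers $m$ of density one. The proof uses quadratic reciprocity over real cyclotomic fields and a version of the Darmon--Merel argument for points of arbitrary degree.
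\end{abstract}

\maketitle

\section{Introduction}

A generalized Fermat equation $x^a+y^b=z^c$ with $1/a+1/b+1/c<1$ has finitely many solutions in nonzero coprime integers \cite{DG}. For a few infinite families of exponents, the modular method shows that there are none; see \cite{BCDY,RG}. Our subject is the family
\begin{equation}\label{main}
x^2+y^{2n}=z^m,\qquad x,y,z\in\Z,\quad xyz\neq0,\quad \gcd(x,y,z)=1.
\end{equation}
For every $m\geq3$ one expects no solutions once $n$ is large.

\subsubsection*{Previously known results.}
For $m=3$, Dahmen \cite{Dahmen}, completing work of Chen \cite{Chen08} and others, showed that (\ref{main}) has no solutions if $5\leq n\leq10^7$ or $n\equiv-1\pmod 6$. The case $m=4$ is treated in \cite{BS}, and the cases $m=6,9,10,15$ in \cite{BCDY}. Michaud-Jacobs \cite{MJ} used the analysis of $m=3$ to solve the case $m=21$, as well as the case $m=3r$ for any prime $r$ and all large primes $n$. For $m=5$, Chen \cite{Chen10} excluded the primes $n>17$ with $n\equiv1\pmod4$.

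To our knowledge, no $m$ coprime to $6$ has been dealt with for all large $n$. For a prime $m\geq5$ there are two difficulties. The Hilbert newforms to be eliminated soon become impossible to compute. Moreover, the trivial solution $(0,1,1)$ produces a newform with complex multiplication, which no comparison of traces can eliminate.

\subsubsection*{New results.}
We extend the results of Chen and Dahmen in the direction of the third exponent.

\begin{theorem}\label{thm main}
There is a set $\mathcal R$ of primes, of lower density at least $1/8$, with the following property. For every $r\in\mathcal R$ there is an $n_0(r)$ such that (\ref{main}) has no solutions if $r\mid m$ and $n\geq n_0(r)$. The set $\mathcal R$ contains all primes $5\leq r<100$, except possibly $11,29,31,73,89$.
\end{theorem}

Since $\sum_{r\in\mathcal R}1/r$ diverges, almost every integer has a divisor in $\mathcal R$.

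\begin{corollary}
For all $m$ in a set of natural density one, (\ref{main}) has no solutions when $n$ is sufficiently large.
\end{corollary}

Explicit conditions on $r$ are given in Theorem \ref{criterion}. One of them is the following. Call a prime $r\geq5$ \emph{admissible} if for every even $e$ with $0<2e<r$ there is an integer $0<b<r$ for which
\begin{equation}\label{adm}
\sum_{i=1}^{e}\left\lfloor\frac{(2i-1)b}{r}\right\rfloor
\end{equation}
is odd. We shall see that this holds whenever the class number $h_r$ of the $r$-th cyclotomic field is odd, and also for almost all primes $r\equiv5\pmod8$. The central step deals with the solutions that resemble $(0,1,1)$.

\begin{theorem}\label{thm first}
Let $r$ be admissible. For all sufficiently large primes $l$, equation (\ref{main}) with $(n,m)=(l,r)$ has no solutions with $\gcd(y,2r)=1$.
\end{theorem}

We do not obtain the expected statement for every $m$. In particular, we prove nothing new for $m=3$, where the identity $46^2+9^2=13^3$ obstructs the arguments of Section \ref{sec local}. Nor do we compute $n_0(r)$.

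\section{A modular approach to $x^2+y^{2l}=z^r$}\label{sec modular}

Fix a prime $r\geq5$. Put $d:=(r-1)/2$, $\zeta:=e^{2\pi i/r}$ and $K:=\Q(\zeta+\zeta^{-1})\subset\mathbb R$, and let $\rr$ be the prime of $K$ above $r$. For $\alpha\in K$ and $1\leq k\leq d$, write $\alpha_k$ for the image of $\alpha$ under $\zeta\mapsto\zeta^k$. Let
\[
\theta:=\tan^2\frac{\pi}{r}=-\left(\frac{\zeta-1}{\zeta+1}\right)^2=\frac{4}{\zeta+\zeta^{-1}+2}-1.
\]
These formulas show that $\theta$ generates $\rr$, that $\theta\equiv-1\pmod4$ and that $K(\sqrt{-\theta})=\Q(\zeta)$. Furthermore $0<\theta_1<\dots<\theta_d$, each $\theta_k/\theta$ is a square in $K$, and $\theta_k-\theta_j$ generates $4\rr$ for $j\neq k$.

The following descent is that of Anni and Siksek \cite{AS}; see also \cite{MJ}.

\begin{lemma}\label{descent}
Let $(x,y,z)$ solve (\ref{main}) for $(n,m)=(l,r)$. There are coprime integers $u,v$ of opposite parity such that
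\begin{equation}\label{factor}
y^l=(-1)^d\,v\beta_1\cdots\beta_d,\qquad \beta:=v^2-\theta u^2.
\end{equation}
Away from $\rr$, the factors $v,\beta_1,\dots,\beta_d$ are pairwise coprime and their valuations are divisible by $l$. We have $\gcd(y,2r)=\gcd(v,2r)$, and if $r\mid v$ then $\ord_r(v)\equiv-1\pmod l$.
\end{lemma}

\begin{proof}
As $z$ is odd, factoring in $\Z[i]$ gives $x+iy^l=(u+iv)^r$. The imaginary part of this is (\ref{factor}). The $\beta_k$ are prime to $2$. A prime dividing two of the factors divides some $\theta_k$ or $\theta_k-\theta_j$, so it is $\rr$. Finally, $\ord_\rr(\beta_k)$ is $1$ if $r\mid v$ and $0$ otherwise.
\end{proof}

For a curve $Y^2=X(X^2+2aX+b)$ put $b':=a^2-b$ and $\lambda:=a^2/b$. Then
\[
\Delta=64b^2b',\qquad j=64(4\lambda-3)^3/(\lambda-1),
\]
and dividing by the point $(0,0)$ replaces $(a,b,b')$ by $(-2a,4b',4b)$. Over a finite field of odd characteristic, the number of points is divisible by $4$ if and only if $b$ or $b'$ is a square. Our Frey curve is
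\[
E:\ Y^2=X(X^2+2\theta uX+\theta v^2),\qquad b'=-\theta\beta,\quad \Delta=-64\theta^3v^4\beta.
\]
To study it above $2$ we use the next lemma.

\begin{lemma}\label{tate}
Consider $Y^2=X(X^2+2aX-c^2)$, with $c\ne0$, over the maximal unramified extension of $\Q_2$.
\begin{enumerate}
\item If $\ord(c)=0$ and $\ord(a)\geq1$, then the conductor exponent is $5$ and $\ord(\Delta)=\ord(j)=6$.
\item If the conductor exponent is $5$ and $3\mid\ord(\Delta)$, then $\ord(a/c)\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\alpha:=a/c$ we have $\Delta=64c^6(\alpha^2+1)$ and $j=64(4\alpha^2+3)^3/(\alpha^2+1)$. Translating $X$ by $c$ gives
\[
Y^2=X^3+(3c+2a)X^2+(2c^2+4ac)X+2ac^2.
\]
In (1), Tate's algorithm stops at type III, so the exponent is $5$.

In (2) we have $3\mid\ord(\alpha^2+1)$. If $\ord(\alpha)<0$, then $\ord(\alpha)\leq-3$ and $\ord(j)\leq0$. The curve is then a quadratic twist of a semistable one, and its exponent is $1$ or even. If $\ord(\alpha)=0$, then $\ord(\alpha^2+1)=0$, because $-1$ is not a square modulo $4$. Scale so that $\ord(c)\in\{0,1\}$. For $\ord(c)=0$ we find type II with $\ord(\Delta)=6$. For $\ord(c)=1$ the three coefficients have valuations $1,3,4$, and we find type $\mathrm I_2^*$ with $\ord(\Delta)=12$. Both give exponent $6$.
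\end{proof}

Suppose now that there is a solution for infinitely many primes $l$, and choose one for each. We discard values of $l$ freely, as long as infinitely many remain. In particular we take $\gcd(v,2r)$ to be constant. By Lebesgue's theorem on $x^2+1=z^r$ \cite{Leb} we have $|y|>1$, so each value of $u/v$ occurs only finitely often. The next two lemmas follow the approach of Freitas and Siksek \cite{FS}.

\begin{lemma}\label{lower}
For each $l$ let $\mathcal E/K$ be an elliptic curve that is semistable, with $l\mid\ord_\p(\Delta_{\min})$, at all $\p\nmid2r$. Assume that each $j$-invariant occurs finitely often. After discarding values of $l$, all the $\mathcal E[l]$ are irreducible and arise from one Hilbert newform $\mathfrak f$ of parallel weight $2$ and trivial character. Its level is supported on $2\rr$, and is prime to $\rr$ if the curves have good reduction there. For each fixed $\p\nmid2r$ and all large $l$, the curve $\mathcal E$ has good reduction at $\p$ and $a_\p(\mathcal E)=a_\p(\mathfrak f)$.
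\end{lemma}

\begin{proof}
Elliptic curves over $K$ are modular, apart from finitely many $j$-invariants \cite{FLS}. For large $l$ the representation $\mathcal E[l]$ is irreducible, and level lowering removes all $\p\nmid 2r$ from the level \cite[Section 2]{FS}. Only finitely many newforms remain, so one of them occurs infinitely often. Modulo a prime above $l$, the number $a_\p(\mathfrak f)$ is congruent to $a_\p(\mathcal E)$ if the reduction is good, and to $\pm(\Norm(\p)+1)$ otherwise. For large $l$ the congruence is an equality, and $|a_\p(\mathfrak f)|<\Norm(\p)+1$.
\end{proof}

\begin{lemma}\label{limit}
There is an elliptic curve $F/K$, independent of $l$ and with good reduction outside $2\rr$, such that $E[l]\simeq F[l]$. This curve, and every curve isogenous to it, has the following properties.
\begin{enumerate}
\item For fixed $\p\nmid2r$ and large $l$ we have $\p\nmid v\beta$ and $\#E(\F_\p)=\#F(\F_\p)$.
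\item At $\q\mid2r$, the reduction of $F$ is potentially multiplicative if and only if $\q\mid v$.
\item If $r\nmid v$, then $\ord_\rr(\Delta_F)$ is odd.
\item If $v$ is odd and $\q\mid2$, then $F$ has conductor exponent $5$ at $\q$, and $3\mid\ord_\q(\Delta_F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lower} applies to $E$ and gives a newform $\mathfrak f$ with rational eigenvalues. We describe the action of inertia on $E[l]$ at $\q\mid2r$.

If $\q\mid v$, then $\ord_\q(j_E)$ is negative and congruent to $12$ or $2r$ modulo $l$. So the image of inertia has order divisible by $l$. If $r\nmid v$, then $\ord_\rr(\Delta_E)=3$ and the image at $\rr$ has order $4$. If $v$ is odd and $\q\mid2$, then Lemma \ref{tate}(1) applies, since $-\theta\equiv1\pmod4$. The image is then a $2$-group, because $3\mid\ord_\q(\Delta_E)$, and it is nonabelian, because the conductor exponent is odd.

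In particular, $\mathfrak f$ is not a principal series at any $\q\mid2$. A rational newform that is in the discrete series at some finite place comes from an elliptic curve $F$ \cite[Section 2]{FS}. Now (1) is part of Lemma \ref{lower}, and (2)--(4) are read off from the action of inertia on $F[l]$ for large $l$.
\end{proof}

By Lemma \ref{limit}(1), $\#F(\F_\p)$ is always even. So $F$ has a point of order $2$, and a model $Y^2=X(X^2+2aX+b)$. Also $4\mid\#F(\F_\p)$ whenever $\theta$ is a square modulo $\p$. A group is not the union of two proper subgroups, so by Chebotarev's theorem $b$ or $b'$ is a square in $K(\sqrt\theta)$. After a $2$-isogeny if necessary, we are in one of two cases, and we define $\kappa\in K^*$ accordingly.
\begin{enumerate}
\item[(I)] $b\in\theta K^{*2}$. Put $\kappa:=1-\lambda$, where $\lambda=a^2/b\in\theta K^2$.
\item[(II)] $F$ has full $2$-torsion over $K$. Put $\kappa:=-\theta$.
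\end{enumerate}
By Lemma \ref{limit}(3), case (II) can only occur if $r\mid v$. Note that $\kappa$ does not depend on $l$.

\begin{lemma}\label{kappa}
The element $\kappa$ is a unit outside $2\rr$, and the following hold.
\begin{enumerate}
\item If $\p\nmid 2r$ and $\leg{\theta}{\p}=-1$, then $\leg{\beta_k}{\p}=\leg{\kappa_k}{\p}$ for all $k$ and all large $l$.
\item $\ord_\rr(\kappa)$ is zero if $r\nmid v$, and odd if $r\mid v$.
\item In case (I), let $\q\mid2$. If $v$ is odd, then $\ord_\q(\kappa-1)\geq2$. If $v$ is even, then $\ord_\q(\kappa)\leq-8$ and $\kappa\in-\theta K_\q^{*2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
At an odd prime, $j$ is integral exactly when $1-\lambda$ is a unit. This gives the first claim. For $k=1$, statement (1) says that $4\mid\#E(\F_\p)$ if and only if $4\mid\#F(\F_\p)$. The other $k$ follow by conjugation.

Statement (2) is clear in case (II). In case (I), either $\lambda=0$ or $\ord_\rr(\lambda)$ is odd. By Lemma \ref{limit}(2), this valuation is negative exactly when $r\mid v$.

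For odd $v$, statement (3) is Lemma \ref{tate}(2). For even $v$ we have $\ord_\q(j_F)<0$, so $\ord_\q(\lambda)<-6$ or $\ord_\q(\lambda-1)>6$. The latter is impossible, since $\theta$ is not a square in $K_\q$. As $\ord_\q(\lambda)$ is even, (3) follows.
\end{proof}

\section{The case $\gcd(y,2r)=1$}\label{sec first}

Here we prove Theorem \ref{thm first}. We keep the setting of Section \ref{sec modular} and assume $\gcd(v,2r)=1$. So we are in case (I), and $\kappa$ is a unit congruent to $1$ modulo $4$.

\subsection{Signs and quadratic reciprocity.}
We first show that $F$ has complex multiplication.

\begin{lemma}\label{signs}
If $1\leq j<k\leq d$ and $\kappa_j<0$, then $\kappa_k<0$.
\end{lemma}

\begin{proof}
As in \cite{AS}, consider the second Frey curve $\mathcal E:Y^2=X(X-A)(X+B)$, where
\[
A:=(\theta_k/\theta_j-1)v^2,\qquad B:=\beta_k,\qquad C:=-(\theta_k/\theta_j)\beta_j=-A-B.
\]
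It has good reduction at $\rr$, and Lemma \ref{lower} applies. The $2$-adic representation $\rho$ of the resulting newform is odd and unramified at $\rr$.

Let $c$ be complex conjugation, and let $\iota$ be an inertia element at $\rr$ that moves $\sqrt\theta$. Then $\det(1-\rho(c\iota))=0$. Choose $\p$ with Frobenius sufficiently close to $c\iota$. Then $8\mid\#\mathcal E(\F_\p)$ for large $l$. Moreover $\leg\theta\p=-1$, and $\leg\eta\p=\sgn(\eta)$ for $\eta=-1,\ \kappa_j,\ \kappa_k,\ \theta_k/\theta_j-1$, since these are units at $\rr$.

If $\kappa_j<0<\kappa_k$, then $A,B,C$ are squares modulo $\p$ by Lemma \ref{kappa}(1). Each of the pairs $(-A,B)$, $(A,-C)$, $(-B,C)$ then contains a nonsquare. So no point of order $2$ in $\mathcal E(\F_\p)$ is divisible by $2$, and $\#\mathcal E(\F_\p)\equiv4\pmod8$. This is a contradiction.
\end{proof}

The next step is in the spirit of Terjanian's use of reciprocity \cite{Ter}.

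\begin{lemma}\label{CM}
If $r$ is admissible, then $j_F=1728$.
\end{lemma}

\begin{proof}
Let $e$ be the number of $k$ with $\kappa_k<0$. By Lemma \ref{signs}, these are the $k$ with $r-2k\in\{1,3,\dots,2e-1\}$. The extension $K(\sqrt\kappa)/K$ is unramified at all finite primes. By Hilbert reciprocity, every unit $\eta$ therefore has $\eta_k<0$ for an even number of these $k$.

Taking $\eta=-1$ shows that $e$ is even. For $0<b<r$, take the circular unit with
\[
\eta_k=\frac{\sin(\pi b(r-2k)/r)}{\sin(\pi(r-2k)/r)}.
\]
This shows that the sum (\ref{adm}) is even. Admissibility forces $e=0$.

Now $1-\kappa\in\theta K^2$, so $0<\kappa_k\leq1$ for all $k$. As $\kappa$ is a unit, we get $\kappa=1$ and $\lambda=0$.
\end{proof}

If $h_r$ is odd, then the narrow class number of $K$ is odd and the circular units take all signatures \cite{Dummit}. In that case no $e>0$ satisfies the parity conditions in this proof, so $r$ is admissible.

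\subsection{Normalizers of Cartan subgroups.}
Over $\Q$, a congruence with a CM curve is handled by the theorems of Momose \cite{Momose} and Darmon and Merel \cite{DM}. We prove a substitute in degree $d$, using all conjugates at once in the manner of Kamienny and Merel \cite{Merel}. Let $\OO$ be the ring of integers of $\overline\Q_p$, with maximal ideal $\m$, and normalize $|p|=1/p$.

\begin{theorem}\label{cartan}
Let $l$ be a prime that is sufficiently large in terms of $d$, and let $p>2d+2$ be a prime. Let $\mathcal E$ be an elliptic curve over a number field of degree $d$, with a rational point $T$ of order $2$. Suppose that over $\overline\Q_p$ the conjugates of $(\mathcal E,T)$ are $(\Gm/q_k^\Z,-1)$ for $1\le k\le d$, where
\[
|q_1|=\dots=|q_d|\leq p^{-l},\qquad |q_j^2-q_k^2|=|q_1|^2\quad(j\neq k).
\]
Then $\mathcal E[l]$ has no endomorphism $\phi$ of trace $0$, with $\phi^2=-1$, such that $\{\pm\phi\}$ is Galois stable.
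\end{theorem}

We need a lemma. Let $\psi:\F_l\to\OO^*$ be a nontrivial character, and put
\[
Z:=\{(A,B,C)\in\F_l^3: BC-A^2=1\},\qquad \delta(\xi):=\xi_1^2-4\xi_2\xi_3.
\]
A \emph{trigonometric sum} is a function $\w\mapsto\sum_\xi c_\xi\psi(\xi\cdot\w)$ on $\F_l^3$, with coefficients $c_\xi$ in some $\OO$-module.

\begin{lemma}\label{quadric}
Let $l\neq p$ be large in terms of $N$. A trigonometric sum with at most $N$ terms that vanishes on $Z$ has all its coefficients zero.
\end{lemma}

\begin{proof}
Detect the equation of $Z$ with additive characters and evaluate the resulting Sali\'e sum \cite[Chapter 12]{IK}. For $\delta(\xi)\neq0$ this gives
\[
\widehat Z(\xi):=\sum_{\w\in Z}\psi(\xi\cdot\w)=\pm l\sum_{s^2=-\delta(\xi)}\psi(s).
\]
This is a unit if $-\delta(\xi)$ is a square, and zero otherwise. The hypothesis gives $\sum_\xi c_\xi\widehat Z(\xi-\eta)=0$ for every $\eta$.

As polynomials in $\eta$, the $\delta(\xi-\eta)$ define distinct absolutely irreducible quadrics. Let $\xi_0$ be one of the frequencies. By the Lang--Weil estimate there is an $\eta$ such that $-\delta(\xi-\eta)$ is a nonzero square for $\xi=\xi_0$ and a nonsquare for the other frequencies. Hence $c_{\xi_0}=0$.
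\end{proof}

\begin{proof}[Proof of Theorem \ref{cartan}]
Suppose that $\phi$ exists. We shall use the following principle. Let $\sum P_i$ be a rational divisor on a modular curve over $\Q$, with each $P_i$ in the $p$-adic residue disc of a cusp $c_i$. Let $g$ be a differential coming from a quotient of the Jacobian with finitely many rational points. By the Manin--Drinfeld theorem, $\sum(P_i-c_i)$ is torsion in that quotient. Hence
\begin{equation}\label{integral}
\sum_i\int_{c_i}^{P_i}g=0,
\end{equation}
where the integrals are computed termwise from the expansions at the cusps. By Kolyvagin and Logachev \cite{KL}, this applies to the quotient belonging to the newforms $f$ with $L(f,1)\neq0$. Note also that if $t^l=q_k$, then our hypotheses give
\begin{equation}\label{tail}
|t^i/i|<|t|^j\qquad\text{for } i>j,\ j\leq2d+1.
\end{equation}

\emph{The case $l\equiv1\pmod4$.} The two eigenlines of $\phi$, on all conjugates of $\mathcal E$, give a rational divisor of degree $2d$ on $X_0(l)$. Each of its points is either $(\Gm/q_k^\Z,\mu_l)$, or the image under $w_l$ of some $(\Gm/t^\Z,\mu_l)$ with $t^l=q_k$. At least $d$ points are of the second kind. Let $I$ be the winding ideal of the Hecke algebra $\mathbb T$. A form $g$ killed by $I$ has $g|w_l=-g$. So (\ref{integral}) reads $\sum\Phi(t)=\sum\Phi(q_k)$, where $\Phi(t):=\sum_i a_i(g)t^i/i$ and the sums run over the points of the second and first kind respectively.

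Parent \cite[Section 1]{Parent} proved that for $l\geq65(4d)^6$ the modular symbols $T_i\{0,\infty\}$, $i\leq4d$, are linearly independent over every field. As $I$ kills $(T_2-3)\{0,\infty\}$, the operators $T_1,\dots,T_{2d}$ are independent in $\mathbb T/(I,p)$. Thus for each $j\leq2d$ there is a $p$-integral $g$, killed by $I$, with $a_j(g)=1$ and $a_i(g)=0$ for $i<j$.

Fix one $t_0$ among the $t$. By (\ref{tail}), $\sum(t/t_0)^j\in\m$ for $1\le j\leq2d$. There are at most $2d$ terms, all units, so this contradicts Newton's identities.

\emph{The case $l\equiv3\pmod4$.} Now $\phi$ has no eigenvector. The square of a Galois element lies in the field $\F_l[\phi]$, so it is scalar if it preserves a line. Applying this to a Tate curve shows that the square of the mod $l$ cyclotomic character is trivial on a decomposition group above $p$. Hence $p\neq l$.

Let $X/\Q$ be the modular curve classifying triples $(\mathcal E,T,\pm\phi)$. We construct differentials on $X$ from the weight one Eisenstein series $G(P)$ attached to torsion points $P$. Here $G(0)=0$. On the Tate curve, for a nonzero point $P=\omega q^\alpha$ with $\omega$ a root of unity and $0\leq\alpha<1$,
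\[
G(P)=c(P)+\sum_{a\geq1}\Bigl(\sum_{0<s\in\Z+\alpha}\omega^aq^{as}-\sum_{0<s\in\Z-\alpha}\omega^{-a}q^{as}\Bigr),
\]
where $c(P)=\frac12-\alpha$ if $\alpha\neq0$, and $c(P)=\frac{1+\omega}{2(1-\omega)}$ if $\alpha=0$. For $\w=(A,B,C)\in Z$ we have $BC\neq0$, and we define a form of weight $2$ on $X$ by
\[
g_\w:=\sum_{\pm}\ \sum_{P\in\mathcal E[l]}G(P+T)\,G\bigl(B^{-1}(A\pm\phi)P\bigr).
\]

The Hecke operators at primes $n\nmid2l$ satisfy $T_nG(P)=G(P)+G(nP)$. So, as automorphic forms on $\mathrm{GL}_2$, the $G(P)$ are sums of Eisenstein series attached to pairs of characters $(1,\mu)$. Let $f$ be a newform occurring on $X$; its character is trivial. By Rankin--Selberg unfolding \cite[\S19]{Jacquet}, the Petersson pairing of a product of two such series with any vector in the representation of $f$ is a multiple of $L(f,1)L(f\otimes\mu,1)$. This observation underlies the work of Borisov and Gunnells \cite{BG}. It shows that (\ref{integral}) applies to $g_\w$, provided that $g_\w$ is cuspidal.

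At any cusp, let $t$ be the $l$-th root of $q$ lying in $\phi(\mu_l)$. Write $P=t^{x_1}\psi(x_2)$. Then $\phi(x_1,x_2)=(\gamma x_2,-x_1/\gamma)$ for some $\gamma\in\F_l^*$. If $(x_1',x_2')=B^{-1}(A+\phi)P$, then
\[
x_2=(Bx_1'-Ax_1)/\gamma,\qquad x_2'=(Ax_1'-Cx_1)/\gamma .
\]
So the sum over $P$ is a sum over all $(x_1,x_1')\in\F_l^2$, and the other sign in $g_\w$ replaces $\gamma$ by $-\gamma$.

The constant term of $G(P)$ or $G(P+T)$ is an odd function of $x_1$ plus, when $x_1=0$, an odd function of $x_2$. In the constant term of $g_\w$, the products of the first parts sum to zero. The product of the second parts only occurs for $P=0$, where it vanishes. The mixed products are odd in $\gamma$ and cancel. Thus $g_\w$ is cuspidal.

At a cusp with $T=-1$, the coefficient of $t^i$ in $g_\w$ is
\begin{equation}\label{coeff}
a_i(\gamma,\w)=\sum_{\pm}\sum(-1)^a\,\sgn(aa')\,\psi(\pm Q\cdot\w/\gamma)+R_i(\gamma,\w).
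\end{equation}
The inner sum is over the integers $a,b,a',b'$ with $ab>0$, $a'b'>0$ and $ab+a'b'=i$, and
\[
Q:=(a'b'-ab,\ ab',\ -a'b),\qquad \delta(Q)=i^2.
\]
The term $R_i$ collects the products that involve one constant term. For $s\neq0$ we have
\[
\sum_{x=1}^{l-1}\Bigl(\frac12-\frac xl\Bigr)\psi(sx)=\frac{\tau(s)}2,\qquad \tau(s):=\frac{1+\psi(s)}{1-\psi(s)}.
\]
Therefore $R_i$ is a $\Z[1/2]$-linear combination of the functions $\psi(\pm iA/\gamma)\tau(eB/\gamma)^{\pm1}$ and $\psi(\pm iA/\gamma)\tau(eC/\gamma)$ with $e\mid i$.

Let $(\gamma_k,t_k)$ be the parameters of the $k$-th conjugate of $(\mathcal E,T,\pm\phi)$. Fix an odd $j$ with $3\leq j\leq2d+1$. Formula (\ref{coeff}) defines a function
\[
H(\w):=\sum_{k=1}^d\sum_{i=1}^j a_i(\gamma_k,\w)\,t_k^i/i\ \in\ \OO/t_1^j\m
\]
on the whole set $BC\neq0$. By (\ref{integral}) and (\ref{tail}) it vanishes on $Z$.

Multiply $H$ by $\prod_k\prod_{e=1}^{j}(1-\psi(2eB/\gamma_k))(1-\psi(2eC/\gamma_k))$, which is a unit when $BC\ne0$. The result is a trigonometric sum whose length is bounded in terms of $d$. By Lemma \ref{quadric}, $H$ vanishes wherever $BC\neq0$.

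Now take first differences in both $B$ and $C$. This kills the $R_i$, and multiplies the other terms by units, because the last two entries of each $Q$ are nonzero modulo $l$. We obtain a trigonometric sum of bounded length that vanishes for all $A$ and all $1\leq B,C\leq l-2$. Its coefficients vanish, by a Vandermonde determinant in each variable. So if we omit the $R_i$ from $H$, each frequency has total coefficient zero.

Consider the frequency $Q^*/\gamma_1$, where $Q^*:=(j-4,2,2-j)$. Suppose that some $Q$ with $i\leq j$ is proportional to $Q^*$ modulo $l$. As $l$ is large and $Q^*$ is primitive, $Q$ is an integer multiple of $Q^*$. Comparing values of $\delta$ gives $i=j$ and $Q=\pm Q^*$. This happens exactly for
\[
(a,b,a',b')=\pm(2,1,j-2,1),\quad \pm(1,j-2,-1,-2),
\]
and all four have $(-1)^a\sgn(aa')=1$. We conclude that
\[
4\sum_{k:\ \gamma_k=\pm\gamma_1}(t_k/t_1)^j\in\m\qquad(j=3,5,\dots,2d+1).
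\]
By hypothesis the units $(t_k/t_1)^2$ are distinct modulo $\m$. A last Vandermonde determinant gives a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm first}.}
Let $\mathcal E:Y^2=X(X^2-4\theta uX-4\theta\beta)$ be the curve $2$-isogenous to $E$, and let $T:=(0,0)$. By Lemma \ref{CM}, the automorphism of order $4$ of $F$ induces on $\mathcal E[l]\simeq F[l]$ an endomorphism $\phi$ of trace $0$, with $\phi^2=-1$ and $\{\pm\phi\}$ Galois stable.

Suppose that a prime $p$ divides $v$. By Lemma \ref{limit}(1), $p$ is as large as we like when $l$ is large. Above $p$, the curve $\mathcal E$ reduces to $Y^2=X(X-2\theta u)^2$, on which $T$ is nonsingular. So its conjugates are Tate curves with $T=-1$, and the $j$-invariant gives
\[
q_k\in\frac{v^2}{64\theta_ku^2}(1+\m).
\]
We have $p^l\mid v$, and the $\theta_k^2$ are distinct modulo $\m$ for large $p$. This contradicts Theorem \ref{cartan}.

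Hence $v=\pm1$, and $\pm y^l=\prod_k(1-\theta_ku^2)$ with $|y|>1$. The right-hand side is a fixed polynomial in $\Z[u]$ with $r-1$ simple zeros. By the theorem of Schinzel and Tijdeman \cite{ST}, $l$ is bounded. \qed

\section{Extra information from small primes}\label{sec local}

We return to the setting of Section \ref{sec modular} and treat $\gcd(v,2r)>1$. If $h_r$ is odd, then any $\alpha\in K^*$ for which $K(\sqrt\alpha)/K$ is unramified at all finite primes is a square. We use this repeatedly, much as in \cite{FKS}.

\subsection{The prime $2$.}

\begin{lemma}\label{two}
Suppose that $r\equiv\pm3\pmod8$, or that $h_r$ is odd and the order of $2$ modulo $r$ is even or equal to $d$. If $2\mid v$, then $r\mid v$.
\end{lemma}

\begin{proof}
Assume $2\mid v$ and $r\nmid v$, so that we are in case (I). By Lemma \ref{kappa}, $\Norm(\kappa)$ is a rational square up to sign, and it lies in $\pm r\Q_2^{*2}$. So $r\equiv\pm1\pmod8$, and we may assume the second hypothesis.

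Then $\kappa=c^{-2}$, where $c\in K$ is divisible by $16$ and is a unit outside $2$. It follows that $-\theta$ is a square at the primes above $2$. So $2$ has odd order modulo $r$. This order is then $d$, and $2$ is inert in $K$.

The coprime integers $1\pm c$ have product $-\lambda c^2\in-\theta K^{*2}$. Choose the sign of $c$ so that $\rr\nmid1+c$. Then $1+c=w^2$ for some $w\in K$. Hence $1-c$ is totally negative and $c$ is totally positive. As $2$ is inert, we may take $w\equiv1\pmod8$.

Now $\xi:=(w+1)/2$ satisfies $\xi\equiv1\pmod4$ and $4\xi(\xi-1)=c$. So $\xi$ is a unit and a square. Since $c$ is totally positive, all conjugates of $\xi$ exceed $1$. This is impossible for a unit.
\end{proof}

\subsection{Auxiliary primes.}
Suppose that $r\mid v$. By Lemma \ref{kappa}, $K(\sqrt{-\theta\kappa})/K$ is unramified at all finite primes, and $\Norm(\kappa)\in\pm r\Q^{*2}$. If $h_r$ is odd, then $-\theta\kappa$ is a square. As $b'=-b\kappa$ in case (I), we may then assume that we are in case (II). Below, $s$ denotes $u/v$ modulo a fixed prime $p\nmid2r$; it is defined for large $l$.

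\begin{lemma}\label{five}
If $r\equiv13,17\pmod{20}$, then $r\nmid v$.
\end{lemma}

\begin{proof}
Take $p=5$. It has even order modulo $r$, so $-\theta$ and $\theta$ are nonsquares modulo every $\p\mid5$. Suppose $r\mid v$. Multiplying Lemma \ref{kappa}(1) over these $\p$ gives
\[
\leg{\Norm(\beta)}5=\leg{\Norm(\kappa)}5=\leg r5=-1.
\]
But $s^2\in\{0,1,-1\}$, and the corresponding values of $\prod_k(1-\theta_ks^2)$ are $1$, $\pm2^d$ and $4^d$. As $d$ is even, these are squares modulo $5$.
\end{proof}

\begin{lemma}\label{weil}
Let $h_r$ be odd. Suppose that $p:=kr-1$ is prime for some positive $k\equiv2\pmod4$ with
\begin{equation}\label{ineq}
2(k-1)\sqrt p+2<k(r-2).
\end{equation}
Then $r\nmid v$.
\end{lemma}

\begin{proof}
The prime $p$ splits completely in $K$, and $\pm\theta$ are nonsquares modulo each $\p\mid p$. Suppose $r\mid v$. Then $\beta$ is a nonsquare modulo each such $\p$, by Lemma \ref{kappa}(1). Put
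\[
g(\omega):=(1+s^2)(\omega+\omega^{-1})+2(1-s^2).
\]
We have $\beta\equiv v^2g(\zeta)/(\zeta+\zeta^{-1}+2)$, and the denominator is a square in $K$. Hence $s^2\neq0,-1$. Since $g(1)=4$, we also get
\[
\sum_{\omega^r=1}\leg{g(\omega)}p=2-r.
\]

Let $U\subset\F_{p^2}^*$ be the group of elements of norm one, which has order $kr$. The sum above is the average of the sums $\sum_{\omega\in U}\eta(\omega)\leg{g(\omega)}p$ over the $k$ characters $\eta$ of $U$ with $\eta^k=1$. The function $g$ has two simple zeros, and simple poles at $0$ and $\infty$. So by Weil's theorem each of these sums has absolute value at most $2\sqrt p$. For the quadratic $\eta$ the ramification at $0$ and $\infty$ cancels, and the bound is $2$. This contradicts (\ref{ineq}).
\end{proof}

\subsection{$r=5$.}

\begin{lemma}\label{r5}
If $r=5$, then $r\nmid v$.
\end{lemma}

\begin{proof}
Otherwise $F$ is a twist of $Y^2=X(X-1)(X-\mu)$, where $\mu$ and $1-\mu$ are units outside $2\rr$. Modulo the two primes above $p=11$ we have $\theta\equiv2,8$, and both are nonsquares. By Lemma \ref{kappa}(1), $1-2s^2$ and $1-8s^2$ are nonzero squares modulo $11$. This forces $s=0$. So $E$, and hence $F$, is supersingular at both primes. Therefore $\mu$ and $1-\mu$ reduce into $\{2,6,10\}$ at both, and in particular to nonsquares.

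By Lemma \ref{limit}(2) we may arrange that $\mu\equiv1\pmod\rr$ and $e:=\ord_2(\mu)\geq0$. Let $\epsilon:=(1+\sqrt5)/2$. The norm of $\mu$ is a square modulo $11$ and is $1$ modulo $5$. As $\mu$ is not a square, it follows that $\mu=-2^e\epsilon^{2i}$ with $e$ even and $i\in\Z$. Parts (2) and (4) of Lemma \ref{limit} show that $\ord_2(\mu(1-\mu))$ is $1$ or at least $4$.

If $e>0$, then $1-\mu$ is totally positive, a unit outside $\rr$, and $1$ modulo $16$. The first two properties make it a square or $\theta$ times a square, and the third excludes the latter. This contradicts the reduction above $11$.

So $e=0$, and $\mu\equiv1\pmod\rr$ shows that $i$ is odd. Inverting $\mu$ if necessary, we take $i>0$. Then $1-\mu=\epsilon^i\sqrt5\,F_i$, with $F_i$ the Fibonacci number. So $F_i$ is even and has no prime factors other than $2$ and $5$. In particular $3\mid i$. If $5\mid F_i$, then $15\mid i$ and $61\mid F_i$. Also $4\nmid F_i$, as $i$ is odd. Hence $F_i=2$ and $i=3$. But modulo one of the primes above $11$ we have $\epsilon\equiv4$, and so $\mu\equiv7$.
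\end{proof}

\subsection{A criterion.}

\begin{theorem}\label{criterion}
Let $r\geq5$ be a prime satisfying the following three conditions:
\begin{enumerate}
\item $r$ is admissible;
\item $r\equiv\pm3\pmod8$, or $h_r$ is odd and the order of $2$ modulo $r$ is even or equal to $(r-1)/2$;
\item $r=5$, or $r\equiv13,17\pmod{20}$, or $r$ satisfies the hypotheses of Lemma \ref{weil}.
\end{enumerate}
Then there is an $n_0(r)$ such that (\ref{main}) has no solutions if $r\mid m$ and $n\geq n_0(r)$.
\end{theorem}

\begin{proof}
We may take $m=r$. Suppose that there are solutions for infinitely many primes $n=l$. Lemmas \ref{two}--\ref{r5} give $\gcd(y,2r)=1$ for infinitely many of them, contrary to Theorem \ref{thm first}. So only finitely many primes $l$ occur, and each has finitely many solutions \cite{DG}. A solution for a multiple $n$ of $l$ gives the solution $(x,y^{n/l},z)$ for $l$. As $|y|>1$, this bounds $n$.
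\end{proof}

For primes $r<100$, the class number $h_r$ is odd unless $r=29$ \cite[Tables]{Wash}. So conditions (1) and (2) hold for all primes $5\leq r<100$ other than $29,31,73,89$. Condition (3) is immediate for $r=5,13,17,37,53,97$. Table \ref{table} verifies it for the remaining primes other than $11$. This proves the last sentence of Theorem \ref{thm main}.

\begin{table}[ht]
\begin{tabular}{c|cccccccccccc}
$r$&7&19&23&41&43&47&59&61&67&71&79&83\\ \hline
$k$&2&2&6&10&6&6&6&14&6&10&2&10\\
$p$&13&37&137&409&257&281&353&853&401&709&157&829
\end{tabular}
\caption{primes $p=kr-1$ satisfying (\ref{ineq})}\label{table}
\end{table}

\section{Counting admissible primes}

The primes $r\equiv13,37\pmod{40}$ have density $1/8$, and they satisfy conditions (2) and (3) of Theorem \ref{criterion}. So the following lemma completes the proof of Theorem \ref{thm main}.

\begin{lemma}
The primes $r\equiv5\pmod8$ that are not admissible have density zero among the primes.
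\end{lemma}

\begin{proof}
Let $r$ be such a prime. Choose an even $e$ with $0<2e<r$ for which all the sums (\ref{adm}) are even, and put $\alpha:=e/(2r)<1/4$. The sum (\ref{adm}) counts the pairs $(i,j)$ with $1\le i\leq e$ and $1\leq j<(2i-1)b/r$. Counting by $j$ instead gives
\begin{equation}\label{dual}
\sum_{j=1}^{J}\left\lfloor\frac{jr}{2b}+\frac12\right\rfloor\equiv0\pmod2,\qquad J:=\lfloor4\alpha b\rfloor,\quad 0<b<r.
\end{equation}

Taking $b=2$ shows that $\alpha<1/8$. We also have $1/(4\alpha)\leq\sqrt r$. Indeed, otherwise $4e^2<r$. Choose $i\in\{e,e+1\}$ with $i\equiv1,2\pmod4$. There is then an integer $b$ with $i<r/b<i+1$. It has $J=1$ and violates (\ref{dual}).

Let $b$ be an odd prime. For fixed $J$, the parity of the sum in (\ref{dual}) depends only on $r$ modulo $4b$. The substitution $r\mapsto2b-r$ preserves $r$ modulo $4$, negates it modulo $b$, and changes this parity by $J(J+1)/2$. So if $J\equiv1,2\pmod4$, that is, if $\cos(2\pi\alpha b)<0$, then $r$ is confined to half of the nonzero classes modulo $b$. Which half depends only on $b$ and $J$.

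Fix a large $Y_0$. We count the primes $r\in(X/2,X]$ in two ranges of $\alpha$. The analytic estimates used can be found in \cite{IK}.

\emph{First range: $1/(4\alpha)\geq Y_0$.} Here $Y\leq1/(4\alpha)<3Y/2$ for some $Y=(3/2)^iY_0\leq\sqrt X$. Every prime $b\in[3Y/2,2Y]$ has $J=1$, and there are $\gg Y/\log Y$ of them. We apply the large sieve with these primes. For $Y\leq X^{1/4}$ we also remove the zero class modulo the other odd primes up to $\sqrt X$. The number of $r$ is then
\[
\ll\frac{\log Y}{Y}\cdot\frac X{\log X}\quad\text{if }Y\leq X^{1/4},\qquad \ll\frac{X\log Y}{Y}\quad\text{otherwise}.
\]
Summing over $Y$, these $r$ have upper density $O(\log Y_0/Y_0)$.

\emph{Second range: $1/(4Y_0)<\alpha<1/8$.} Let $S(\alpha)$ be the average of $e^{2\pi i\alpha b}$ over the primes $b\leq M$, and let $M\to\infty$. By the theorems of Vinogradov and Siegel--Walfisz, $S(\alpha)=o(1)$ uniformly on the minor arcs. On the major arc around a fraction with denominator $N$ we have $|S(\alpha)|\leq\mu(N)^2/\varphi(N)+o(1)$.

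In our range, $N\geq8$ for $\alpha$ and $N\geq4$ for $2\alpha$. So $|S(\alpha)|$ and $|S(2\alpha)|$ are at most $1/4+o(1)$, except near $\alpha=1/12$, where the bounds are $o(1)$ and $1/2+o(1)$. In all cases the average of $\cos(2\pi\alpha b)-\cos^2(2\pi\alpha b)$ is at most $-1/8+o(1)$. Hence $\cos(2\pi\alpha b)<0$ for at least $\pi(M)/20$ odd primes $b\leq M$, once $M$ is large.

The list $(\lfloor4\alpha b\rfloor)_{b\leq M}$ takes at most $M^2$ values. By Dirichlet's theorem, the primes $r$ in the second range therefore have upper density at most $M^22^{-\pi(M)/20}$. Letting first $M$ and then $Y_0$ tend to infinity proves the lemma.
\end{proof}

\end{document}
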